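# Global stability of compressible viscous surface waves for rough data with no spatial decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite layer of viscous barotropic fluid with gravity, a free upper surface and no surface tension, in any dimension $d\ge2$. We prove global existence and uniqueness for perturbations of equilibrium that are small in $C^{1,\alpha}$ (surface), $C^\alpha$ (density) and $L^\infty$ (velocity), for any $\alpha\in(0,1)$. No spatial decay, periodicity, finite energy or compatibility condition is assumed. We obtain the sharp decay rate of the velocity and show that a nonlinear diffusion equation governs the large-time behaviour.

## 1. Introduction

Write $d=n+1$, $z=(x,y)\in\mathbb R^n\times\mathbb R$, $u=(u_h,u_d)$ and $D_t=\partial_t+u\cdot\nabla$. The fluid occupies $\Omega(t)=\{-b<y<\eta(t,x)\}$ and satisfies
$$
\begin{cases}
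D_t\rho+\rho\operatorname{div}u=0,\quad \rho D_tu=\operatorname{div}\mathbb T-g\rho e_d&\text{in }\Omega(t),\\
\mathbb TN=0,\quad \partial_t\eta=u\cdot N&\text{on }y=\eta,\\
u=0&\text{on }y=-b.
\end{cases}\tag{1.1}
$$
Here $N=(-\nabla\eta,1)$ and
$$
\mathbb T=\mathbb Su-(P(\rho)-p_{\rm atm})\mathbb I,\qquad 
\mathbb Su=\mu\big(\nabla u+\nabla u^T-\tfrac2d\operatorname{div}u\,\mathbb I\big)+\mu'\operatorname{div}u\,\mathbb I .
$$
As in [1, 2], $\mu>0$ and $\mu'\ge0$, with $\mu'>0$ if $d=2$. The pressure is smooth, $P'>0$, $P(\rho_*)=p_{\rm atm}$, and $gb<\int_{\rho_*}^\infty P'(s)s^{-1}ds$.

The hydrostatic density $R(s)$ at depth $s$ solves $(P(R))'=gR$, $R(0)=\rho_*$, and is defined near $[0,b]$. Put $\Pi=P(R)-p_{\rm atm}$. The equilibrium is $u=0$, $\eta=0$, $\rho=\bar\rho(y):=R(-y)$ on $\Omega=\mathbb R^n\times(-b,0)$.

### Known results

Gui and Zhang [1] proved global stability for $d=3$ without nonlinear compatibility conditions. Their data are small in anisotropic $L^2$-Sobolev spaces, with more than $5/2$ derivatives of the surface, and also in a horizontal Sobolev norm of negative order.

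Sun and Wang [2] removed the negative norm and treated $d=2,3$. They require density and velocity perturbations in $H^{4K}$, a surface in $H^{4K+1/2}$, and $2K$ compatibility conditions, with $K\ge4$.

The periodic problem was treated at high regularity by Jang, Tice and Wang [3]. For incompressible fluids see Guo–Tice [4] and Wang [5]. To my knowledge, all previous global results for (1.1) require finite energy or periodicity.

### The new result

We write $\|\cdot\|$ for the supremum norm. Hölder spaces consist of bounded functions. On a time interval $(0,T)$ set
$$\|F\|_{\mathcal L}^2=\sup_{x_0}\int_0^T\!\!\int_{|x-x_0|<1}|F|^2\,dz\,dt .$$
A *solution* is a triple $(\rho,u,\eta)$ such that, on bounded time intervals:

- $\eta$ is bounded and Lipschitz, $\inf\eta>-b$, and $\eta(0)=\eta_0$;
- $\rho,1/\rho,u$ are bounded and $\nabla u\in L^1_tL^\infty\cap\mathcal L$;
- the kinematic and no-slip conditions hold almost everywhere;
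- the mass and momentum laws hold weakly, with the initial data and the stress condition included in the weak formulation.

Define the excess column mass $m(t,x)=\int_{-b}^\eta\rho\,dy-\int_{-b}^0\bar\rho\,dy$, and let $m_0=m(0)$. Define also
$$
M(H)=\int_b^{b+H}\!\!R,\qquad \kappa(H)=\frac1{g\mu}\int_0^{b+H}\!\!\Pi^2,\qquad 
\Psi(y,H)=\frac1\mu\int_{-b}^y\Pi(H-y')\,dy',
$$
and the lubrication velocity $U[H]=(-\Psi(y,H)\nabla H,\,0)$.

**Theorem.** Let $d\ge2$, $0<\beta<\alpha<1$ and $0<\delta\le(\alpha-\beta)/2$. There are $\epsilon_0,C>0$ such that the following holds whenever
$$\epsilon:=\|\eta_0\|_{C^{1,\alpha}}+\|\rho_0-\bar\rho\|_{C^\alpha}+\|u_0\|_{L^\infty}\le\epsilon_0 .$$

**(a)** Problem (1.1) has a unique global solution. For all $t>0$,
$$\|\eta\|_{C^{1,\beta}}+\|\rho-\bar\rho\|_{C^\alpha}+\|u\|\le C\epsilon,$$
$$\|\eta\|_{C^{1,\alpha}}\le C\epsilon(1+t)^\delta,\qquad \|u\|_{C^{1,\alpha}}\le C\epsilon\big(t^{-1/2}+t^{-(1+\alpha)/2}\big).$$

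**(b)** Let $H^*$ be the bounded solution of
$$\partial_tM(H^*)=\operatorname{div}\big(\kappa(H^*)\nabla H^*\big),\qquad M(H^*)|_{t=0}=m_0 .$$
For $t\ge1$,
$$t^{1/2}\|\eta-H^*\|_{C^\beta}+t\|\rho-R(\eta-y)\|_{C^\beta}+t\|u-U[H^*]\|_{C^1}\le C\epsilon .$$

**(c)** There are arbitrarily small smooth data with $\limsup_{t\to\infty}t^{1/2}\|u\|>0$. If $m_0\in L^p$ with $1\le p<\infty$, then for $t\ge1$,
$$\|\eta\|+t^{1/2}\|u\|_{C^1}\le C\|m_0\|_{L^p}t^{-n/(2p)}+C\epsilon t^{-1/2}.$$

The hypothesis is strictly weaker than those of both [1] and [2]. For [2] this is Sobolev embedding. In [1], the initial velocity and displacement gradient are small in $H^1(-b,0;\dot H^{s_1}\cap\dot H^{s_2}(\mathbb R^2))$ with $s_1<1$ and $s_2>3/2$. This space embeds in $C^{1/2}$, and their surface height is uniformly small. So the theorem applies with $\alpha=1/2$. We do not reprove the Sobolev estimates of [1, 2]; for their data, uniqueness identifies their solutions with ours.

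The theorem also covers quasi-periodic data, fronts joining different depths, surfaces of unbounded curvature, and discontinuous initial velocities that violate the boundary conditions.

### Method

The shear $\partial_yu_h$ decays only like $t^{-1/2}$, so we use Lagrangian coordinates only on time windows of fixed length. We subtract a lubrication flow built from the column mass and show that the remainder is $O(1/t)$. Its Hölder norms are controlled by damping (§5), and its supremum norm by compactness and a Liouville theorem (§6).

The pairing of a growing high norm with a decaying low norm follows [4]. The better decay of $\nabla u$ on the surface was exploited in [5, 2]. Section 2 uses Simon's scaling method [6]. The density estimate is a variant of Hoff's effective flux argument [7]. Pure $L^\infty$ stability schemes were developed for reaction–diffusion systems in [8].

We use without comment the tame rule $[fg]_\gamma\le\|f\|[g]_\gamma+[f]_\gamma\|g\|$ and its analogue for compositions.

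## 2. Two linear estimates

Let $V=\{v\in H^1(\Omega):v|_{y=-b}=0\}$. We use two classical facts.

- **Korn's inequality:** $\|v\|_{H^1}^2\lesssim\int\mathbb Sv:\nabla\bar v$ on $V$ (see [9, 1, 2] for $\mu'=0$). By dilation, $\|\nabla v\|_{L^2}^2\lesssim\int\mathbb Sv:\nabla\bar v$ for compactly supported fields on a closed half-space or on $\mathbb R^d$.
- **Pressure estimates:** $\operatorname{div}:V\to L^2(\Omega)$ is onto, and $\|\pi\|_{L^2}\lesssim\|\nabla\pi\|_{\dot H^{-1}}$ for compactly supported $\pi$ on a closed half-space or on $\mathbb R^d$. Both follow from Bogovskii's theorem [10, Ch. III], applied respectively on unit cells extended above $y=0$ and on large half-balls or balls.

All momentum equations on $\Omega$ in §§2, 3 and 5 carry the following weak boundary conditions: *the velocity vanishes at $y=-b$, and the tensor under the divergence annihilates $e_d$ at $y=0$.*

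Fix $\gamma\in(0,1)$. Let $[F]_{\gamma,I}$ be the Hölder seminorm on $I\times\Omega$ for the distance $|t-t'|^{1/2}+|z-z'|$, and let $|F|_{\gamma,I}=\|F\|+[F]_{\gamma,I}$. Put
$$[v]_{1+\gamma,I}=[\nabla v]_{\gamma,I}+\sup\frac{|v(t,z)-v(t',z)|}{|t-t'|^{(1+\gamma)/2}}.$$
On $(0,\tau]$, with $\tau\le1$, define
$$\|F\|_{\mathcal F^\gamma}=\|F\|_{\mathcal L}+\sup_t\big(t^{1/2}\|F(t)\|+t^{(1+\gamma)/2}[F]_{\gamma,[t/2,t]}\big),$$
$$\|v\|_{\mathcal V^\gamma}=\|v\|+\|\nabla v\|_{\mathcal F^\gamma}+\sup_t t^{(1+\gamma)/2}[v]_{1+\gamma,[t/2,t]} .$$

**Lemma 2.1.** Let $\varrho(z)$ be uniformly continuous, with $\|\varrho-\bar\rho\|$ sufficiently small. The problem
$$\varrho\,\partial_tv=\operatorname{div}(\mathbb Sv+F)+f,\qquad v(0)=v_0,$$
has a unique solution with $\nabla v\in\mathcal L$. Uniformly in $\varrho$ and $\tau$,
$$\|\nabla v\|_{\mathcal L}\lesssim\|v_0\|+\|f\|+\|F\|_{\mathcal L},\qquad 
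\|v\|_{\mathcal V^\gamma}\lesssim \mathsf d:=\|v_0\|+\|f\|+\|F\|_{\mathcal F^\gamma}.$$

*Proof.* Existence, uniqueness and the first estimate follow from Lions' theorem and the energy inequality with weights $e^{-|x-x_0|}$.

*Step 1.* We claim that $C_b^\infty$ solutions on $I=(-\infty,t]$ satisfy
$$[v]_{1+\gamma,I}\lesssim[F]_{\gamma,I}+r^{1-\gamma}\|f\|+r^{-1-\gamma}\|v\|\qquad(0<r\le1).\tag{2.1}$$
Otherwise there is a sequence with $\|\varrho_j-\bar\rho\|\to0$, left side $1$, and right side tending to $0$. One of the two difference quotients exceeds $1/4$ at a pair of points at parabolic distance $h_j$. Interpolation gives $\|\nabla v_j\|=o(r_j^\gamma)$, so $h_j/r_j\to0$.

Let $(t_j,z_j)$ be the later point. If $\operatorname{dist}(z_j,\partial\Omega)=O(h_j)$ along a subsequence, replace $z_j$ by its projection on the boundary. Set
$$w_j(t,z)=h_j^{-1-\gamma}\big[v_j(t_j+h_j^2t,z_j+h_jz)-v_j(t_j,z_j)-h_j\nabla v_j(t_j,z_j)z\big],$$
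and subtract $F_j(t_j,z_j)$ from $F_j$. If $z_j$ is a boundary point, these subtractions preserve the condition on that boundary.

A subsequence converges locally uniformly, with its gradient, to some $w\ne0$. The limit solves $c\,\partial_tw=\operatorname{div}\mathbb Sw$ for $t\le0$, with $c>0$ constant. Its domain is $\mathbb R^d$, or a half-space with zero velocity or zero traction. Moreover $[w]_{1+\gamma}\le1$, and $w,\nabla w$ vanish at the origin.

On parabolic cylinders of radius $L$, Korn's inequality gives $\|\nabla w\|_{L^2(Q_L)}\lesssim L^{-1}\|w\|_{L^2(Q_{2L})}$. Mollify in $x$, apply this repeatedly to $x$-derivatives, and let $L\to\infty$. It follows that $w$ is a polynomial in $x$. The Hölder bound and the normalization then force $w$ to be independent of $x$.

Each component is now an ancient solution of a one-dimensional heat equation, with growth of order less than two. By reflection and the classical Liouville theorem it is affine in $y$ and independent of $t$. Hence $w=0$, a contradiction.

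*Step 2.* Suppose $\varrho$ and the data are $C_b^\infty$, $v_0$ vanishes near $\partial\Omega$, and $f,F$ vanish near $t=0$. Then $v\in C_b^\infty$: apply the energy inequality to $t$- and $x$-derivatives, and recover $y$-derivatives from the equation. Multiply $v$ by a time cutoff that vanishes before $t/4$ and equals $1$ after $t/2$. With $r=\sqrt t$, (2.1) gives
$$t^{(1+\gamma)/2}[v]_{1+\gamma,[t/2,t]}\lesssim\mathsf d+\|v\|.\tag{2.2}$$

Conjugate the form $\int\mathbb Sv:\nabla\phi$ by $\omega=e^{-|z-z_0|/r}$. After adding $Cr^{-2}$, it is uniformly bounded and coercive on $V$ for the norm $\|\nabla v\|_{L^2}+r^{-1}\|v\|_{L^2}$. At times $s\le r^2$, its analytic semigroup is therefore bounded on $L^2$ and has norm $O(s^{-1/2})$ from $V'$ to $L^2$ [11]. Thus
$$\|\omega v(t)\|_{L^2}\lesssim\|\omega v_0\|_{L^2}+\int_0^t\big(\|\omega f\|_{L^2}+(t-s)^{-1/2}\|\omega F\|_{L^2}\big)ds\lesssim r^{d/2}\mathsf d.$$
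Interpolation at scale $r$ now gives, for every $\theta>0$,
$$\|v(t)\|+r\|\nabla v(t)\|\le\theta r^{1+\gamma}[\nabla v(t)]_\gamma+C_\theta\mathsf d.$$
Together with (2.2), this proves the second estimate. For general data, cut off, mollify, and pass to the limit using uniqueness. ∎

Put $k(y)=\bar\rho P'(\bar\rho)$ and $\nu=2\mu(1-1/d)+\mu'$.

**Lemma 2.2.** Let $\operatorname{Re}\lambda\ge0$. The problem
$$-\operatorname{div}(\mathbb Sv-\sigma\mathbb I+F)=f,\qquad\lambda\sigma+k\operatorname{div}v=f_0$$
has a unique solution with $(\nabla v,\sigma)$ uniformly locally in $L^2$, and
$$\|v\|_{C^{1,\gamma}}+\|\sigma\|_{C^\gamma}\le C_\lambda\big(\|F\|_{C^\gamma}+\|f_0\|_{C^\gamma}+\|f\|\big).$$
The same holds for the Lamé problem $-\operatorname{div}(\mathbb Sv+F)=f$, whose solution we denote by $\mathcal G(F,f)$.

*Proof.* Testing with $\bar v$ produces the nonnegative term $\operatorname{Re}\lambda\int|\sigma|^2/k$. Korn's inequality and surjectivity of the divergence then give an a priori estimate in $V\times L^2$. The adjoint satisfies the same estimate, so the operator is invertible. Conjugation by $e^{-c|x-x_0|}$ is a small perturbation for small $c$, which gives the uniformly local theory.

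Smooth data give smooth solutions. Indeed, we may differentiate in $x$, and the equations determine the $y$-derivatives because $k+\nu\lambda\ne0$.

By interpolation and approximation, it remains to prove the Hölder estimate for smooth solutions with $\|v\|+\|\sigma\|$ added on the right. If it fails, rescale as above, also subtracting $\sigma_j(z_j)$. We obtain a nonzero solution $(w,\pi)$ of the homogeneous problem with constant $k$, on a half-space or on $\mathbb R^d$. It has $[\nabla w]_\gamma+[\pi]_\gamma\le1$, and $w,\nabla w,\pi$ vanish at $0$.

Mollify in $x$, and let $\chi$ be a cutoff at scale $L$. Apply the $L^2$ estimate to $\partial_{x_i}(\chi w,\chi\pi)$, using the half-space forms of the two facts above. With $n_L(w,\pi)=\|(\nabla w,\pi,w/L)\|_{L^2(B_L)}$, this gives
$$n_L(\partial_{x_i}w,\partial_{x_i}\pi)\lesssim L^{-1}n_{2L}(w,\pi).$$
As before, $(w,\pi)$ is independent of $x$. Then $w_h''=0$, $\nu w_d'=\pi$ and $\lambda\pi+kw_d'=0$. So $(w,\pi)=0$, a contradiction. For the Lamé problem, omit the pressure. ∎

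**Corollary 2.3.** The bounded operator $\mathcal B\sigma=k\operatorname{div}\mathcal G(-\sigma\mathbb I,0)$ on $C^\gamma(\bar\Omega)$ satisfies $\|e^{-t\mathcal B}\|_{C^\gamma\to C^\gamma}\le Ce^{-ct}$ for some $c>0$.

*Proof.* By Lemma 2.2, $\lambda+\mathcal B$ is invertible whenever $\operatorname{Re}\lambda\ge0$. So the spectrum of $\mathcal B$ is a compact subset of the open right half-plane. ∎

## 3. Local solutions

The *Lagrangian chart based at $t_0$* is the map $X(t):\Omega\to\Omega(t)$ given by
$$\partial_tX=u\circ X,\qquad X(t_0,x,y)=\big(x,\;y+(1+y/b)\eta(t_0,x)\big).$$
Write $\tilde f=f\circ X$, $Z=\nabla X-\mathbb I$ and $J=\det\nabla X$. For any solution, $X$ is bi-Lipschitz on bounded time intervals, and mass conservation says that $\varrho=J\tilde\rho$ is independent of time. Set
$$\epsilon_\gamma(t)=\|\eta\|_{C^{1,\gamma}}+\|\rho-\bar\rho\|_{C^\gamma}+\|u\|.$$

**Proposition 3.1.** There are $\tau,\epsilon_1>0$ such that, if $\epsilon_\beta(0)\le\epsilon_1$ and $\epsilon_\alpha(0)<\infty$, there is a unique solution on $[0,\tau]$. It satisfies
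$$\|\tilde u\|_{\mathcal V^\gamma}+\sup_{[0,\tau]}\epsilon_\gamma\lesssim\epsilon_\gamma(0)\qquad(\gamma=\alpha,\beta).$$

*Proof.* By Piola's identity the problem is equivalent to
$$\varrho\,\partial_t\tilde u=\operatorname{div}(\mathbb S\tilde u+F[\tilde u])-g(\varrho-\bar\rho)e_d,\qquad F[w]=\Theta_1(Z)\nabla w+\Theta_2 .$$
Here $Z=Z(0)+\int_0^t\nabla w$ and, viewing $\mathbb S$ as a function of the gradient,
$$\Theta_1(Z)\nabla w=\mathbb S\big(\nabla w(\mathbb I+Z)^{-1}\big)\operatorname{cof}(\mathbb I+Z)-\mathbb S(\nabla w),$$
$$\Theta_2=\Pi(-y)\mathbb I-\big(P(\varrho/J)-p_{\rm atm}\big)\operatorname{cof}(\mathbb I+Z).$$
Both functions are smooth. We have $\Theta_1(0)=0$, and $\Theta_2=0$ when $Z=0$ and $\varrho=\bar\rho$.

Since $t^{-(1+\gamma)/2}$ is integrable, $|Z|_{\gamma,[0,\tau]}\lesssim\epsilon_\gamma(0)+\|w\|_{\mathcal V^\gamma}$. Hence
$$\|F[w]\|_{\mathcal F^\gamma}\lesssim\big(\tau^{1/2}+\epsilon_\beta(0)+\|w\|_{\mathcal V^\beta}\big)\big(\epsilon_\gamma(0)+\|w\|_{\mathcal V^\gamma}\big).$$
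For large $C_0$ and small $\tau,\epsilon_1$, the solution map of Lemma 2.1 therefore preserves the set
$$\{w:\ w|_{y=-b}=0,\ \ \|w\|_{\mathcal V^\gamma}\le C_0\epsilon_\gamma(0)\text{ for }\gamma=\alpha,\beta\}.$$
This set is complete for the distance $\|\nabla(w-w')\|_{\mathcal L}$. On unit cells, $\|(Z-Z')(t)\|_{L^2}\le t^{1/2}\|\nabla(w-w')\|_{\mathcal L}$. Since $t^{1/2}|\nabla w|\le1$, we get
$$\|F[w]-F[w']\|_{\mathcal L}\lesssim(\|Z'\|+\tau^{1/2})\|\nabla(w-w')\|_{\mathcal L}.\tag{3.1}$$
So the map is a contraction. At its fixed point $\|Z\|$ is small. Thus $X(t)$ is a $C^{1,\alpha}$ diffeomorphism onto the region between the bottom and a graph, and the Eulerian bounds follow.

Estimate (3.1) requires of $w'$ only that $\|Z'\|$ be small. For any solution, $\|Z'(t)\|$ is continuous in $t$. A continuity argument gives uniqueness among all solutions. ∎

Call a solution on $[0,t_*]$ *regular* if $\epsilon_\beta\le\epsilon_1$ and $\epsilon_\alpha$ is bounded there. Proposition 3.1 then applies from every starting time. By iteration, for each $T$ and all sufficiently small $\epsilon$, the solution is regular on $[0,T]$ and
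$$\epsilon_\alpha(t)+\|u(t)\|_{C^{1,\alpha}}\le C_T\epsilon\qquad(1\le t\le T).\tag{3.2}$$

## 4. Subtracting the lubrication flow

Mass conservation gives $\partial_tm+\operatorname{div}Q=0$, where $Q=\int_{-b}^\eta\rho u_h\,dy$. Let $S=e^{\Delta_x}$, and define
$$\mathsf m=Sm,\qquad H=M^{-1}(\mathsf m),\qquad \rho_a=R(H-y),\qquad u_a=U[H],$$
$$v=u-u_a,\qquad\sigma=P(\rho)-P(\rho_a),\qquad\zeta=\eta-H .$$
Define $\Phi$ by $\Phi(M(H))=\int_0^H\kappa$, so that $\Phi'>0$.

In §§4–7 we consider regular solutions on $[0,t_*]$ that satisfy, for a small $A\ge\epsilon$ and all $t\in[1,t_*]$,
$$\mathsf B(t):=\|\eta\|_{C^1}+\|\mathsf m\|+t^{1/2}\|\nabla\mathsf m\|+t\big(\|\nabla^2\mathsf m\|+\|v\|_{C^1}+\|\sigma\|+\|\zeta\|\big)\le A.\tag{B}$$

Integration by parts gives $\int_{-b}^H\rho_a\Psi\,dy=\kappa(H)$. Therefore
$$m-\mathsf m=\int_{-b}^\eta(\rho-\rho_a)\,dy+\int_H^\eta\rho_a\,dy=O(A/t),\tag{4.1}$$
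$$r:=Q+\nabla\Phi(\mathsf m)=\int_{-b}^\eta\rho v_h\,dy+O(A^2t^{-3/2})=O(A/t).$$
The defect in the diffusion equation is
$$e:=\partial_t\mathsf m-\Delta\Phi(\mathsf m)=-\operatorname{div}Sr-(1-S)\Delta\Phi(\mathsf m)=\operatorname{div}O(A/t).\tag{4.2}$$
Using also $\mathsf m=S\mathsf m+S(m-\mathsf m)$, we obtain
$$\|\nabla^{j+2}H\|+\|\nabla^j\partial_tH\|\le C_jA/t\qquad(j\ge0).\tag{4.3}$$

Let $\mathbb T_a=\mathbb Su_a-\Pi(H-y)\mathbb I$. Since $\mu\partial_y^2u_a=(g\rho_a\nabla H,0)$, system (1.1) becomes
$$
\begin{cases}
\rho D_tv=\operatorname{div}(\mathbb Sv-\sigma\mathbb I)+f,\quad D_t\sigma+\rho P'(\rho)\operatorname{div}v=f_0&\text{in }\Omega(t),\\
(\mathbb Sv-\sigma\mathbb I+\mathbb T_a)N=0,\quad D_t\zeta=v_d-\partial_tH-u_h\cdot\nabla H&\text{on }y=\eta,
\end{cases}\tag{4.4}
$$
with $v=0$ on the bottom and
$$f=\mu\Delta_xu_a+(\nu-\mu)\nabla\operatorname{div}u_a-\rho D_tu_a-g(\rho-\rho_a)e_d,$$
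$$f_0=-\rho P'(\rho)\operatorname{div}u_a+g\rho_a(v_d-\partial_tH-u_h\cdot\nabla H).$$
Both $f$ and $f_0$ are $O(A/t)$.

On the surface, the slowly decaying shear $\partial_yu_a$ equals $(-\mu^{-1}\Pi(-\zeta)\nabla H,0)$, so it carries a factor $\zeta$. Consequently
$$\mathbb T_a|_{y=\eta}=g\rho_*\zeta\,\mathbb I+\mathcal T,\tag{4.5}$$
where $\mathcal T$ is a linear combination of $\zeta^2$, $\zeta\nabla H$, $\nabla H\otimes\nabla H$ and $\nabla^2H$, with coefficients smooth in $(H,\zeta)$.

## 5. Hölder estimates

**Proposition 5.1.** If (B) holds with $A$ sufficiently small, then on $[1,t_*]$
$$\|v\|_{C^{1,\gamma}}+\|\sigma\|_{C^\gamma}+\|\zeta\|_{C^\gamma}+t^{-1}\|\zeta\|_{C^{1,\gamma}}\le CA\,\mathsf w(t),\tag{5.1}$$
where $\mathsf w(t)=t^{\delta-1}$ for $\gamma=\alpha$, and $\mathsf w(t)=t^{-1}$ for $\gamma=\beta$. Moreover, for $t\ge2$, in the chart based at $t-1$ we have $[\tilde v]_{1+\beta,[t-1/2,t]}\le CA/t$.

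*Proof.* Fix $\gamma\in\{\alpha,\beta\}$. Let $\mathcal N<\infty$ be the supremum over $[1,t_*]$ of the left side of (5.1) divided by $\mathsf w$. Let $\mathcal N_\sigma$ and $\mathcal N_\zeta$ be the suprema of $\|\sigma\|_{C^\gamma}/\mathsf w$ and $\|\zeta\|_{C^\gamma}/\mathsf w$.

We will choose a large window length $T$, and then take $A$ small depending on $T$. **Constants written $C$ or $c$ do not depend on $T$.** The symbol $\mathcal E$ denotes any quantity of the form $C_TA(1+\mathcal N)$. By (3.2), times $t\le2T$ contribute at most $\mathcal E$ to $\mathcal N$.

**Step 0: the equations on a window.** Let $I=[t_0,t_1]\subset[1,t_*]$ have length at most $T$. Use the chart based at $t_0$, and put $\zeta_0=\zeta(t_0)$. From $\partial_t\nabla X=\widetilde{\nabla u}\,\nabla X$,
$$\|Z\|+\|\partial_tZ\|\le C_TA,\qquad|Z|_{\gamma,I}\le C_T(A+\mathcal N)\,t_0\mathsf w(t_0).\tag{5.2}$$
In particular, composition with $X$ changes $C^\gamma$ norms by at most a factor $2$. Also $\|\tilde\rho-\bar\rho\|+\|\varrho-\bar\rho\|\le C_TA$.

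A tensor of the form $G(t,x)\otimes e_d$ is divergence free, so the surface load can be placed under the divergence. Then (4.4) reads
$$
\begin{aligned}
\varrho\,\partial_t\tilde v&=\operatorname{div}\big(\mathbb S\tilde v-\tilde\sigma\mathbb I+g\rho_*\zeta_0\,e_d\otimes e_d+F\big)+J\tilde f,\\
\partial_t\tilde\sigma+k\operatorname{div}\tilde v&=f_1,
\end{aligned}\tag{5.3}
$$
where
$$F=\Theta_1(Z)\nabla\tilde v-\tilde\sigma(\operatorname{cof}\nabla X-\mathbb I)+\big[\tilde{\mathbb T}_a(\operatorname{cof}\nabla X)e_d-g\rho_*\zeta_0e_d\big]_{y=0}\otimes e_d,$$
$$f_1=\tilde f_0+k\operatorname{div}\tilde v-\big(\rho P'(\rho)\operatorname{div}v\big)\circ X .$$

For every subinterval $I'\subset I$,
$$
\begin{gathered}
\sup_I\big(\|F\|_{C^\gamma}+\|f_1\|_{C^\gamma}+\|J\tilde f\|+\|\tilde v\|+\|\partial_t\tilde\sigma\|\big)\le\mathcal E\mathsf w(t_0),\\
[F]_{\gamma,I'}\le C_TA[\nabla\tilde v]_{\gamma,I'}+\mathcal E\mathsf w(t_0).
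\end{gathered}\tag{5.4}
$$
To see this, note from (4.4) that $\partial_t\tilde\zeta$ is $O(A/t_0)$ in $C^1$ on the surface. So $\tilde\zeta-\zeta_0$ obeys these bounds. For the remaining terms use (4.3), (4.5) and the tame rule. When the seminorm falls on $\nabla\tilde v$, $\tilde\sigma$ or $\tilde\zeta$, the other factor is at most $C_TA$. When it falls on $Z$, the other factor is at most $CA/t_0$, and (5.2) applies. All other contributions are at most $C_TA/t_0$.

**Step 1: the velocity.** Apply Lemma 2.1 to (5.3) on $[t-1,t]$, and absorb the term $CA\|\tilde v\|_{\mathcal V^\gamma}$ coming from (5.4). This gives
$$\|v(t)\|_{C^{1,\gamma}}+[\tilde v]_{1+\gamma,[t-1/2,t]}\le(C\mathcal N_\sigma+C\mathcal N_\zeta+\mathcal E)\,\mathsf w(t).\tag{5.5}$$
From now on $t_0\ge T$ and $t_1=t_0+T$, so that $\mathsf w(t_0)\le2\mathsf w(t_1)$.

**Step 2: the density.** Put $\Xi=k\operatorname{div}\mathcal G(0,\varrho\tilde v)$. Then $\|\Xi\|_{C^\gamma}\lesssim A/t_0$. Apply $k\operatorname{div}\mathcal G$ to the time integral of the first equation of (5.3), and use the second. The result is the integrated form of
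$$(\partial_t+\mathcal B)(\tilde\sigma-\Xi)=f_1-k\operatorname{div}\mathcal G\big(g\rho_*\zeta_0\,e_d\otimes e_d+F,\;J\tilde f\big)-\mathcal B\Xi .$$
The right side is bounded in $C^\gamma$ and continuous in time in $C^{\gamma'}$ for $\gamma'<\gamma$. So Duhamel's formula applies, and Corollary 2.3 gives
$$\|\sigma(t_1)\|_{C^\gamma}\le Ce^{-cT}\|\sigma(t_0)\|_{C^\gamma}+C\|\zeta_0\|_{C^\gamma}+\mathcal E\mathsf w(t_0).$$
For large $T$ it follows that
$$\mathcal N_\sigma\le C\mathcal N_\zeta+\mathcal E.\tag{5.6}$$

**Step 3: the surface over one window.** Integrate (5.3) over $I$. The pair $(\int_I\tilde v,\int_I\tilde\sigma)$ solves the problem of Lemma 2.2 with $\lambda=0$. One datum is the load $g\rho_*T\zeta_0\,e_d\otimes e_d$. The others consist of
$$\int_IF,\qquad \int_IJ\tilde f-\varrho\big(\tilde v(t_1)-\tilde v(t_0)\big),\qquad\int_If_1-\tilde\sigma(t_1)+\tilde\sigma(t_0).$$
By (5.4) and (5.6), their norms are at most $(C\mathcal N_\zeta+\mathcal E)\mathsf w(t_0)$. The point is that $C\mathcal N_\zeta$ carries no factor $T$.

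The response to the load is explicit up to a smoothing term. Let $\chi(\xi)$ be smooth, zero near $0$, and equal to $1$ for $|\xi|\ge1$. Put $\Lambda=\chi(D)|D|^{-1}$ and
$$\vartheta=e^{y|D|}\Lambda\zeta_0,\qquad w=\frac1{2\mu}(y\nabla\vartheta-\vartheta e_d),\qquad\pi=\partial_y\vartheta .$$
Then $\operatorname{div}w=0$, $\mathbb Sw=y\nabla^2\vartheta$ and $\operatorname{div}(\mathbb Sw-\pi\mathbb I)=0$. At $y=0$ the traction is $-\chi(D)\zeta_0\,e_d$, and $w_d=-\Lambda\zeta_0/(2\mu)$.

Multiply $(w,\pi)$ by a cutoff in $y$ that equals $1$ near the top and $0$ near the bottom. The cutoff errors, and $(1-\chi(D))\zeta_0$, are bounded in $C^1$ by $C\|\zeta_0\|\le CA/t_0$. Set $c_0=g\rho_*/(2\mu)$. Lemma 2.2 yields
$$\Big\|\int_I\tilde v_d|_{y=0}\,dt+c_0T\Lambda\zeta_0\Big\|_{C^{1,\gamma}}\le(C\mathcal N_\zeta+\mathcal E)\mathsf w(t_0).$$

Let $W(t,x)=u_h(t,x,\eta)$. The formula for the surface shear preceding (4.5) gives
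$$\|\nabla W\|\lesssim A/t,\qquad[\nabla W]_\gamma\lesssim(A+\mathcal N)\mathsf w.$$
So the flow $Y$ of $W$, from $t_0$ to any time in $I$, satisfies
$$\|\nabla Y-\mathbb I\|\le C_TA/t_0,\qquad[\nabla Y]_\gamma\le C_T(A+\mathcal N)\mathsf w(t_0).\tag{5.7}$$
It follows that $\|(\partial_tH+W\cdot\nabla H)\circ Y\|_{C^{1,\gamma}}\le\mathcal E\mathsf w(t_0)$. Now integrate the last equation of (4.4). With $\zeta_1=\zeta(t_1)$ and $Y=Y(t_1)$,
$$\big\|\zeta_1\circ Y-(1-c_0T\Lambda)\zeta_0\big\|_{C^{1,\gamma}}\le(C\mathcal N_\zeta+\mathcal E)\mathsf w(t_0).\tag{5.8}$$

**Step 4: damping at each frequency.** Take $\phi\in C_c^\infty(B_1)$ with $\phi=1$ on $B_{1/2}$, and a small $\theta>0$. Set
$$\Gamma_\xi=\phi\Big(\frac{D-\xi}{\theta|\xi|}\Big),\qquad a_\xi(t)=\|\Gamma_\xi\zeta(t)\|,\qquad|\xi|\ge\xi_T:=\max(2,c_0T).$$
Each dyadic annulus is covered by a bounded number of the balls $B(\xi,\theta|\xi|/2)$. Hence, for $s\in\{\gamma,1+\gamma\}$,
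$$|\xi|^s\|\Gamma_\xi f\|\le C\|f\|_{C^s},\qquad\|f\|_{C^s}\le C\sup_{|\xi|\ge\xi_T}|\xi|^s\|\Gamma_\xi f\|+C_T\|f\|.\tag{5.9}$$

After rescaling $B(\xi,2\theta|\xi|)$ to the unit ball, the symbol $\xi'\mapsto|\xi|/|\xi'|-1$ is $O(\theta)$ with all its derivatives. Fix $\theta$, depending only on $n$ and $\phi$, so that $\|(|\xi|\Lambda-1)\Gamma_\xi f\|\le\frac12\|\Gamma_\xi f\|$. Then
$$\|(1-c_0T\Lambda)\Gamma_\xi f\|\le\Big(1-\frac{c_0T}{2|\xi|}\Big)\|\Gamma_\xi f\|.$$

The kernel $K$ of $\Gamma_\xi$ has vanishing moments, and
$$\Gamma_\xi(\zeta_1\circ Y)(x)-(\Gamma_\xi\zeta_1)(Y(x))=\int K(h)\big[\zeta_1(Y(x-h))-\zeta_1(Y(x)-h)\big]dh .$$
The bracket equals $\nabla\zeta_1(Y(x))\cdot(\mathbb I-\nabla Y(x))h$, which integrates to zero, plus an error at most
$$C|h|^{1+\gamma}\big(\|\nabla Y-\mathbb I\|[\nabla\zeta_1]_\gamma+[\nabla Y]_\gamma\|\nabla\zeta_1\|\big).$$
By (5.7), the integral is at most $|\xi|^{-1-\gamma}\mathcal E\mathsf w(t_0)$. Since $Y$ is onto, (5.8) gives
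$$a_\xi(t_0+T)\le\Big(1-\frac{c_0T}{2|\xi|}\Big)a_\xi(t_0)+|\xi|^{-1-\gamma}(C\mathcal N_\zeta+\mathcal E)\mathsf w(t_0).$$
Iterate from a time in $[T,2T)$, and compare the sum with an integral. For all $t\in[1,t_*]$,
$$|\xi|^{1+\gamma}a_\xi(t)\le\Big(\frac{C\mathcal N_\zeta}T+\mathcal E\Big)\Big(e^{-ct/|\xi|}+\int_1^te^{-c(t-s)/|\xi|}\mathsf w(s)\,ds\Big).\tag{5.10}$$

**Step 5: conclusion.** Let $\gamma=\alpha$. The last factor in (5.10) is at most $Ct^\delta\min(1,|\xi|/t)$. By (5.9),
$$\mathcal N_\zeta+\sup_t t^{-\delta}\|\zeta\|_{C^{1,\alpha}}\le C\mathcal N_\zeta/T+\mathcal E .$$
Fix $T$ large. With (5.5) and (5.6) we get $\mathcal N\le C_TA(1+\mathcal N)$. Thus $\mathcal N\lesssim A$ for small $A$, and
$$a_\xi(t)\lesssim At^\delta|\xi|^{-\alpha}(|\xi|+t)^{-1}.\tag{5.11}$$

Now let $\gamma=\beta$, with a possibly larger $T$. Since $2\delta\le\alpha-\beta$, (5.11) gives $\|\zeta\|_{C^{1,\beta}}\lesssim A$. It also gives $|\xi|^\beta a_\xi\lesssim A/t$ for $|\xi|\ge t^{1/2}$. For $|\xi|\le t^{1/2}$, the last factor in (5.10) is at most $C|\xi|/t$. So again $\mathcal N_\zeta\le C\mathcal N_\zeta/T+\mathcal E$, and $\mathcal N\lesssim A$. The final assertion of the proposition is (5.5). ∎

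## 6. A Liouville theorem and compactness

Put $c_1(y)=\bar\rho/P'(\bar\rho)$. The linearization of (1.1) at equilibrium is
$$
\begin{cases}
c_1\partial_tq+\operatorname{div}(\bar\rho u)=0,\quad\bar\rho\,\partial_tu+\bar\rho\nabla q=\operatorname{div}\mathbb Su&\text{in }\Omega,\\
(\mathbb Su)e_d=\rho_*(q-g\eta)e_d,\quad\partial_t\eta=u_d&\text{on }y=0,
\end{cases}\tag{6.1}
$$
with $u=0$ on the bottom.

**Lemma 6.1.** Let $\mathcal W=(q,u,\eta)$ solve (6.1) weakly for $t<0$, with $\mathcal W$ and $\nabla u$ continuous and of polynomial growth. Then $\mathcal W$ is a polynomial in $(t,x)$ with coefficients depending on $y$.

*Proof.* Let $Q_L=\{-L^2<t<0,\ |x|<L\}$. Say that $f$ has *order $s$* if
$$\|\varphi*f\|_{L^2(Q_L)}=O(L^s)\quad(L\to\infty)\qquad\text{for every }\varphi\in C_c^\infty((0,1)\times\mathbb R^n),$$
where the convolution is in $(t,x)$. Derivatives in $(t,x)$ preserve the order, and a function of negative order vanishes. So it suffices to show that if a solution has order $s$, its first $(t,x)$-derivatives have order $s-1$.

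Mollify, and test the momentum equation with $\chi^2u$, where $\chi$ is a parabolic cutoff at scale $L$. Using the equations for $q$ and $\eta$, and Korn's inequality,
$$\|\chi u\|_{L^2_tH^1}^2\lesssim L^{-2}\|\mathcal W\|_{L^2(Q_{2L})}^2+L^{-1}\|q\|_{L^2(Q_{2L})}\|\chi u\|_{L^2}.$$
Hence $u$ and $\nabla u$ have order $s-1$. By (6.1), so do $\partial_tq$ and $\partial_t\eta$.

The function $\varpi=\bar\rho(q-g\eta)-(\mathbb Su)_{dd}$ vanishes at $y=0$. The vertical momentum equation reads
$$\partial_y\varpi=\frac{\bar\rho'}{\bar\rho}\big(\varpi+(\mathbb Su)_{dd}\big)+\sum_{i\le n}\partial_i(\mathbb Su)_{di}-\bar\rho\,\partial_tu_d .$$
Thus $q-g\eta$ has order $s-1$.

Finally, multiply the horizontal momentum equation by $y+b$ and integrate in $y$. The boundary terms vanish. This expresses $g\nabla\eta\int\bar\rho\,(y+b)\,dy$ through terms of order $s-1$. So $\nabla\eta$ and $\nabla_xq$ have order $s-1$. ∎

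**Proposition 6.2.** Consider a sequence of solutions satisfying (B) on $[1,t_j]$ with constants $A_j$, where $A_j\to0$ and $t_j\to\infty$. Put $a_j=A_j/t_j$. At time $t_j$:

1. $\|e_j\|_{C^2}=o(a_j)$.
2. If $\|\nabla^2\mathsf m_j\|=o(a_j)$, then $\|v_j\|_{C^1}+\|\sigma_j\|+\|\zeta_j\|=o(a_j)$.

*Proof.* Take arbitrary points $x_j$ and translate $(t_j,x_j)$ to the origin. It suffices to prove the conclusions locally uniformly along a subsequence.

Use the charts based at the new time $0$, run backwards. On each bounded time interval, $X_j-\mathrm{id}\to0$ uniformly with its gradient, and $\nabla X_j$ is bounded in $C^\beta$. Proposition 5.1 and (4.4) give equicontinuity in space and time. So, along a subsequence,
$$a_j^{-1}(\tilde v_j,\nabla\tilde v_j,\tilde\sigma_j,\tilde\zeta_j|_{y=0})\to(v,\nabla v,\sigma,\zeta)$$
locally uniformly on $t\le0$. By (B), the limit is bounded.

By (4.3) we may also assume
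$$a_j^{-1}\big(H_j-H_j(0,0)-x\cdot\nabla H_j(0,0)\big)\to H$$
locally uniformly with all $x$-derivatives, and weakly-$*$ for their time derivatives. The limit has $\nabla^2H$ and $\partial_tH$ bounded. Put $u_a=(-\Psi(y,0)\nabla H,0)$.

Pull (4.4) back by $X_j$ and divide by $a_j$. Quadratic terms are $O(A_j^2/t_j)=o(a_j)$ on bounded time intervals. In the limit,
$$\bar\rho\,\partial_t(v+u_a)=\operatorname{div}\big(\mathbb S(v+u_a)-\sigma\mathbb I\big)-g\bar\rho(\nabla H,0)-\frac{g\sigma}{P'(\bar\rho)}e_d,$$
$$\partial_t\sigma+k\operatorname{div}(v+u_a)=g\bar\rho(v_d-\partial_tH).$$
At $y=0$ we get $\mathbb S(v+u_a)e_d=(\sigma-g\rho_*\zeta)e_d$ and $\partial_t(\zeta+H)=v_d$. Since $\bar\rho'=-gc_1$, this says that
$$(q,u,\eta):=(\sigma/\bar\rho+gH,\;v+u_a,\;\zeta+H)$$
solves (6.1).

Next pass to the limit in $(1-S)\mathsf m_j=S(m_j-\mathsf m_j)$, using (4.1) and the fact that $S$ preserves affine functions. Since $M'(0)=R(b)=\rho_*+g\int c_1$, we obtain
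$$R(b)H=S\Big(\rho_*\eta+\int_{-b}^0c_1q\,dy\Big).\tag{6.2}$$

By Lemma 6.1 and (6.2), the functions $H,v,\sigma,\zeta$ are polynomials in $(t,x)$. The bounded functions $\nabla^2H,\partial_tH,v,\sigma,\zeta$ are therefore independent of $(t,x)$. At time $0$, the functions $r_j/a_j$ and $\Delta\Phi(\mathsf m_j)/a_j$ thus converge to constants, boundedly and locally uniformly. The latter converges with all $x$-derivatives. Now (4.2) gives conclusion 1.

Under the extra hypothesis, $\nabla^2H=0$, so $H$ is a multiple of $t$. The limit solution is then independent of $x$. By (6.1) the bracket in (6.2) is conserved, so $H=0$ and the solution is stationary. The equations now give successively $u_d=0$, $u_h=0$ and $q=g\eta$. Finally, (6.2) gives $\eta=0$. This proves conclusion 2. ∎

## 7. Global existence

A direct Duhamel estimate for $\nabla^2\mathsf m$ loses a logarithm. We avoid this by freezing the diffusion coefficient at the point of evaluation.

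**Lemma 7.1.** Let $t\ge2$, and let $\partial_s\psi-\Delta(a\psi)=\varphi$ on $[1,t]\times\mathbb R^n$, where
$$\|a-\Phi'(0)\|+s^{1/2}\|\nabla a\|+s\|\nabla^2a\|+s\|\partial_sa\|\lesssim A .$$
Fix $x_0$ and put $a_0=a(t,x_0)$. Let $\psi_0$ solve $\partial_s\psi_0-a_0\Delta\psi_0=\varphi$ with $\psi_0(1)=\psi(1)$. Then
$$\big(t^{1/2}|\psi-\psi_0|+t|\nabla(\psi-\psi_0)|\big)(t,x_0)\lesssim A\langle\psi\rangle_t,$$
where $\langle\psi\rangle_t=\sup_{1\le s\le t}(s^{1/2}\|\psi\|+s\|\nabla\psi\|)$.

*Proof.* Normalize $\langle\psi\rangle_t=1$, and write
$$\psi-\psi_0=\int_1^t\Delta e^{a_0(t-s)\Delta}\big[(a-a_0)\psi\big]ds .$$
For $i=0,1$, the times $s\le t/2$ contribute at most $CAt^{-1-i/2}\int_1^ts^{-1/2}ds$ to the $i$-th derivative. This is of the required size.

For $s\ge t/2$ we have $|a(s,x)-a_0|\lesssim At^{-1/2}(|x-x_0|+(t-s)^{1/2})$. Hence, for any bounded $h$,
$$\big|\Delta e^{a_0(t-s)\Delta}[(a-a_0)h](x_0)\big|\lesssim At^{-1/2}(t-s)^{-1/2}\|h\|.$$
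Apply this with $h=\psi$ and with $h=\nabla\psi$. The remaining term in the gradient is bounded by $C\int_{t/2}^t(t-s)^{-1/2}\|\nabla(\psi\nabla a)\|\,ds\lesssim A/t$. ∎

**Proposition 7.2.** There is $\theta_0\in(0,1)$ with the following property. If (B) holds on $[1,t]$ and $\max(A,\epsilon/A,1/t)\le\theta_0$, then $\mathsf B(t)\le A/2$.

*Proof.* We show that $\mathsf B(t)=o(A)$ along any sequence with $A$, $\epsilon/A$ and $1/t$ tending to $0$.

Apply Duhamel's formula to (4.2) with the coefficient $\Phi'(0)$. Since $\|\mathsf m(1)\|\lesssim\epsilon$,
$$\|\mathsf m(t)\|\lesssim\epsilon+\int_1^t(t-s)^{-1/2}\big(A^2s^{-1/2}+As^{-1}\big)ds=o(A).$$

The function $\psi=\partial_i\mathsf m$ satisfies the hypotheses of Lemma 7.1, with $a=\Phi'(\mathsf m)$, $\varphi=\partial_ie$ and $\langle\psi\rangle_t\lesssim A$. Proposition 6.2(1), applied at arbitrary times in $[t/2,t]$, shows that
$$\theta:=\sup_{t/2\le s\le t}\ s\|e(s)\|_{C^2}/A\to0.$$
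We also have $e=\operatorname{div}O(A/s)$. Therefore
$$\|\nabla\psi_0(t)\|\lesssim\frac\epsilon t+\frac{A\log t}{t^{3/2}}+\frac At\int_0^\infty\min(\theta,s^{-3/2})\,ds=o(A/t).$$
Lemma 7.1 gives $t\|\nabla^2\mathsf m\|=o(A)$. Interpolation gives $t^{1/2}\|\nabla\mathsf m\|=o(A)$.

Proposition 6.2(2) now gives $t(\|v\|_{C^1}+\|\sigma\|+\|\zeta\|)=o(A)$. Finally, interpolation between $\|\zeta\|\le A/t$ and $\|\zeta\|_{C^{1,\beta}}\lesssim A$ gives $\|\zeta\|_{C^1}=o(A)$. Hence $\|\eta\|_{C^1}=o(A)$. ∎

**Proof of (a).** We may assume $\epsilon>0$. By (3.2), there is $K\ge1/\theta_0$ such that $\mathsf B\le K\epsilon/2$ on $[1,1/\theta_0]$ for all small $\epsilon$. Put $A=K\epsilon$, and take $\epsilon_0$ so small that all the smallness conditions on $A$ hold.

Let $t_*\ge1/\theta_0$ be the supremum of the times up to which the solution is regular and satisfies (B). Suppose $t_*<\infty$. Proposition 5.1 shows that $\epsilon_\beta\lesssim A$ and that $\epsilon_\alpha$ is bounded on $[0,t_*)$. By Proposition 3.1, the solution extends as a regular solution beyond $t_*$, and $\mathsf B$ is continuous. Proposition 7.2 gives $\mathsf B(t_*)\le A/2$, contradicting the definition of $t_*$.

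Thus $t_*=\infty$. Uniqueness and the bounds in (a) follow from Proposition 3.1, (B), (4.3) and (5.1). ∎

## 8. Asymptotics and sharpness

Now $A=K\epsilon$. Write $O_j$ for a function bounded by $C\epsilon t^{-j}$ for $t\ge1$.

**Lemma 8.1.** The flux error satisfies $r=\partial_tO_1+\operatorname{div}_xO_1+O_{3/2}$.

*Proof.* Multiply the $i$-th horizontal momentum equation by $\Psi=\Psi(y,H)$, and integrate over $-b<y<\eta$. Summing over $j\le n$, we have in the sense of distributions
$$\partial_t\!\int\rho u_i\Psi+\partial_j\!\int(\rho u_iu_j-\mathbb T_{ij})\Psi=\int\big(\rho u_iD_t\Psi-\mathbb T_{ij}\partial_j\Psi\big)-\int\mathbb T_{id}\partial_y\Psi .$$
Write $\Pi=\Pi(H-y)$. We evaluate the terms in turn.

First, $\int\rho u_i\Psi=-\partial_iG(H)+O_1$, where $G'(H)=\int_{-b}^H\rho_a\Psi^2dy$. Also $\partial_tG(H)=O_1$. So the first term is $\partial_iO_1+\partial_tO_1$.

Second,
$$\rho u_iu_j-\mathbb T_{ij}=\Pi\delta_{ij}+O_1,\qquad\rho u_iD_t\Psi-\mathbb T_{ij}\partial_j\Psi=\Pi\partial_i\Psi+O_{3/2}.$$
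In the integrals containing $\Pi$, changing the upper limit to $H$ costs $O(\zeta^2)$. Moreover,
$$\partial_i\int_{-b}^H\Pi\Psi-\int_{-b}^H\Pi\,\partial_i\Psi=g\kappa(H)\partial_iH=g\,\partial_i\Phi(\mathsf m).$$

Third, since $\mu\partial_y\Psi=\Pi$ and $u_d=O_1$, integration by parts gives
$$\int\mathbb T_{id}\partial_y\Psi=\int\Pi(\partial_yu_i+\partial_iu_d)=gQ_i+\partial_iO_1+O_{3/2}.$$
Collecting terms proves the lemma. ∎

**Proof of (b).** The function $\mathsf m^*=M(H^*)$ solves the uniformly parabolic equation $\partial_t\mathsf m^*=\Delta\Phi(\mathsf m^*)$. The classical scalar theory [12, 13] and parabolic scaling give
$$
\begin{gathered}
\|\mathsf m^*(t)\|\lesssim t^{-n/(2p)}\|m_0\|_{L^p}\qquad(1\le p\le\infty),\\
t^{1/2}\|\nabla\mathsf m^*(t)\|+t\|(\nabla^2\mathsf m^*,\partial_t\mathsf m^*)(t)\|\lesssim\|\mathsf m^*(t/2)\|.
\end{gathered}\tag{8.1}
$$
So Lemma 7.1 applies to $\psi=\mathsf m-\mathsf m^*$, with $a=\int_0^1\Phi'(\mathsf m^*+s\psi)\,ds$ and $\varphi=e$. The initial value is
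$$\psi(1)=\operatorname{div}\int_0^1\big(\nabla e^{s\Delta}m(1)-Q(s)-\nabla\Phi(\mathsf m^*(s))\big)ds=\operatorname{div}O(\epsilon).$$

By (4.2) and Lemma 8.1,
$$e=\operatorname{div}\big(\partial_tO_1+\operatorname{div}O_1+O_{3/2}\big).$$
Here the bounds hold for all $x$-derivatives too, because of the factor $S$ and (4.3). In Duhamel's formula for $\psi_0$, integrate the $\partial_t$ term by parts. For $i=0,1$ and $t\ge2$,
$$\|\nabla^i\psi_0(t)\|\lesssim\epsilon t^{-\frac{1+i}2}+\epsilon\int_1^t\Big[(1+t-s)^{-1-\frac i2}s^{-1}+(1+t-s)^{-\frac{1+i}2}s^{-\frac32}\Big]ds\lesssim\epsilon t^{-\frac{1+i}2}.$$
Lemma 7.1 gives $\langle\psi\rangle_t\lesssim\epsilon+\epsilon\langle\psi\rangle_t$. Hence
$$t^{1/2}\|H-H^*\|+t\|\nabla(H-H^*)\|\lesssim\epsilon .$$
The horizontal derivatives of $U[H]$ and $U[H^*]$ are each $O_1$. Therefore $\|U[H]-U[H^*]\|_{C^1}\lesssim\epsilon/t$. Together with (5.1) for $\gamma=\beta$, this proves (b). ∎

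**Proof of (c).** The $L^p$ statement follows from (b) and (8.1).

For sharpness, take $u_0=0$, $\rho_0=R(\eta_0-y)$ and $M(\eta_0)=\epsilon'\tanh x_1$, with $\epsilon'>0$ small. Suppose that $\|u(t)\|=o(t^{-1/2})$. Then $m(t)-m_0=-\operatorname{div}\int_0^tQ$, with $\|\int_0^tQ\|=o(t^{1/2})$. Hence
$$m(t,\sqrt t\,x)\to\epsilon'\operatorname{sign}x_1$$
in the sense of distributions.

On the other hand, by (4.1) and (B), $m(t,\sqrt t\,x)$ differs by $O(1/t)$ from the uniformly Lipschitz functions $\mathsf m(t,\sqrt t\,x)$. Any limit is therefore Lipschitz, a contradiction. ∎
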